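\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definitionnonum}{Definition}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}

\title{Tensor tomography on Cartan-Hadamard manifolds\\ via Hermite expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Lehtonen, Railo and Salo on solenoidal injectivity of the geodesic X-ray transform on Cartan-Hadamard manifolds. The solution of the transport equation is extended homogeneously to the tangent bundle and expanded in Hermite polynomials. A Bochner inequality and the divergence of the harmonic series then force the expansion to terminate. The proof is self-contained, covers all dimensions and tensor orders, and requires less decay than the original one.
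\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Motivation}

This article concerns the recovery of a symmetric tensor field on a noncompact Riemannian manifold from its integrals over complete geodesics. For functions in the plane this is Radon's problem, which underlies computed tomography. Tensor fields enter when travel times are linearized with respect to an anisotropic metric \cite{Sha94}.

In Euclidean and hyperbolic space, uniqueness can be proved by using the symmetries of the space \cite{Hel99}. Lehtonen, Railo and Salo \cite{LRS18} proved it without any symmetry, for decaying tensor fields on complete simply connected manifolds of nonpositive sectional curvature (Cartan-Hadamard manifolds). Our aim is to derive their theorems from elementary Riemannian geometry and the basic properties of Hermite polynomials.

\subsection{Results}

Throughout, $(M,g)$ is a Cartan-Hadamard manifold of dimension $n \geq 2$. We fix $o \in M$ and write
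\[
r(x) = d(x,o), \qquad \rho(x) = 1 + r(x).
\]
The sectional curvature is denoted by $K$, and $\K(x)$ is the maximum of $\abs{K}$ over the two-planes in $T_xM$.

\begin{definitionnonum}
A continuous tensor field $f$ belongs to $E_\eta(M)$ if $\abs{f} \leq Ce^{-\eta r}$, and to $P_\eta(M)$ if $\abs{f} \leq C\rho^{-\eta}$, for some constant $C$. A $C^1$ tensor field $f$ belongs to $E^1_\eta(M)$ if $f, \nabla f \in E_\eta(M)$, and to $P^1_\eta(M)$ if $f \in P_\eta(M)$ and $\nabla f \in P_{\eta+1}(M)$.
\end{definitionnonum}

A symmetric $m$-tensor field $f \in P_\eta(M)$ with $\eta > 1$ has the X-ray transform
\[
I_mf(\gamma) = \int_{-\infty}^\infty f_{\gamma(t)}(\dot\gamma(t),\dots,\dot\gamma(t))\,dt,
\]
where $\gamma$ runs over the unit speed geodesics. This transform annihilates $\sigma\nabla h$ whenever $h$ decays suitably, $\sigma$ being symmetrization. The two theorems below give the converse. The first one treats bounded curvature.

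\begin{theorem}\label{thm1}
Suppose that $-K_0 \leq K \leq 0$ with $K_0 > 0$, and let
\[
\eta > \tfrac12\sqrt{(n-1)^2+4}\,\sqrt{K_0}.
\]
Let $f \in E^1_\eta(M)$ be a symmetric $m$-tensor field with $I_mf = 0$. If $m = 0$, then $f = 0$. If $m \geq 1$, then $f = \sigma\nabla h$ for a symmetric $(m-1)$-tensor field $h$ of class $C^1$ that lies in $E_{\eta-\eps}(M)$ for every $\eps > 0$.
\end{theorem}

When the curvature decays, polynomial decay of the tensor field is enough.

\begin{theorem}\label{thm2}
Suppose that $\K \in P_\kappa(M)$ with $\kappa > 2$, and let $\eta > n/2$. Let $f \in P^1_\eta(M)$ be a symmetric $m$-tensor field with $I_mf = 0$. If $m = 0$, then $f = 0$. If $m \geq 1$, then $f = \sigma\nabla h$ for a symmetric $(m-1)$-tensor field $h \in P_{\eta-1}(M)$ of class $C^1$.
\end{theorem}

Theorems 1.1 and 1.2 of \cite{LRS18} are these statements under the stronger assumptions $\eta > \frac{n+1}{2}\sqrt{K_0}$ and $\eta > \frac{n+2}{2}$, respectively. As noted there, Theorem \ref{thm2} matters mainly for surfaces, since for $n \geq 3$ its curvature hypothesis forces $M$ to be Euclidean \cite{GW82}. For surfaces it now covers all $\eta > 1$, which is the whole range in which the integrals defining $I_m$ converge on $P^1_\eta(M)$.

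Solenoidal injectivity in nonpositive curvature goes back to Pestov and Sharafutdinov \cite{PS88} in the compact case with boundary. Functions on Cartan-Hadamard surfaces were treated in \cite{Leh16}, and there are related results for asymptotically hyperbolic \cite{GGSU19} and asymptotically conic \cite{GLT19} manifolds. The proof in \cite{LRS18}, the only one known to us in the present generality, expands a solution $u$ of the transport equation in spherical harmonics. It then iterates an inequality between raising and lowering operators, following \cite{GK80a,GK80b,PSU15}. That inequality is quoted from \cite{PSU15}, where it is obtained from the Pestov identity. Its constants depend on the degree and the dimension and may exceed one, so their infinite product has to be controlled. Further results of \cite{PSU15} are needed to bound the two operators on $H^1(SM)$.

We keep the transport equation, the use of escaping geodesics from \cite{Leh16,LRS18}, and the Guillemin-Kazhdan idea of iterating in the degree. The change is that we replace the unit sphere by the whole tangent space with its Gaussian measure. This has three effects.
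\begin{enumerate}
\item The raising and lowering operators are built from $\partial_{v_i}$ and $v_i - \partial_{v_i}$. One commutator gives the required inequality, with constant one in every degree and dimension. The Pestov identity, spherical harmonics and trace-free decompositions are not used.
\item The iteration is closed by Bessel's inequality and $\sum 1/l = \infty$. This needs no $L^2$ bound for the vertical derivatives of $u$, and no Sobolev theory on $SM$.
\item The outcome is that $u$ is a homogeneous polynomial in $v$, so $u$ itself is the tensor field $h$.
\end{enumerate}
We also obtain $u \in C^1$ directly by differentiating under the integral sign, which avoids the study of geodesics of the Sasaki metric made in \cite{LRS18}.

The individual tools are classical. Homogeneous functions on $TM$ are used in \cite{Sha94}. Hermite expansions in the velocity go back to Grad \cite{Gra49}, and they appear on manifolds in the study of kinetic Fokker-Planck operators \cite{Bis05,Vil26}. Identity \eqref{eq:bochner} below is the Weitzenb\"ock formula for symmetric tensors in Hermite notation. See \cite{DS11,HMS16} for such formulas and the sign of their curvature term, and \cite{CLMS23} for their relation to the Pestov identity. That horizontal derivatives suffice in energy estimates for $I_m$ was observed on compact manifolds in \cite{PS20}. What appears to be new is the use of the Hermite expansion of the homogeneous solution to prove solenoidal injectivity.

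Section \ref{sec:facts} fixes notation and states the textbook facts that we use. Section \ref{sec:estimates} estimates the solution of the transport equation, and Section \ref{sec:proofs} proves the Bochner inequality and the two theorems.

\section{Geometric facts}\label{sec:facts}

\subsection{Behaviour of geodesics}

Let $SM$ be the unit sphere bundle, $\gamma_{x,v}$ the geodesic with initial data $(x,v) \in SM$, and $\phi_t$ the geodesic flow. The map $\exp_o$ is a diffeomorphism, and the smooth function $r^2$ satisfies $\operatorname{Hess}(r^2) \geq 2g$ (see \cite[Chapter 6]{Pet06}).

Call $(x,v) \in SM$ \emph{escaping} if $d(r^2)_x(v) \geq 0$. At least one of $(x,\pm v)$ is escaping. Let $G \subset SM$ be the open set where $d(r^2)_x(v) > 0$. By the Hessian bound every orbit of $\phi_t$ enters $G$. If $(x,v)$ is escaping, then $\phi_t(x,v) \in G$ for all $t > 0$, and
\[
r(\gamma_{x,v}(t))^2 \geq r(x)^2 + t^2, \qquad t \geq 0.
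\]
Hence, for escaping $(x,v)$, for $t \geq 0$ and for $\alpha,\beta \geq 0$,
\begin{equation}\label{eq:escape}
\sqrt{\alpha^2+\beta^2}\; r(\gamma_{x,v}(t)) \geq \alpha r(x) + \beta t,
\qquad
\rho(\gamma_{x,v}(t)) \geq \tfrac12(\rho(x)+t).
\end{equation}

\subsection{Functions on the tangent bundle}

We identify a symmetric tensor field $f$ with the function $f(x,v) = f_x(v,\dots,v)$ on $TM$. For a function $u$ on $SM$ or on $TM \setminus 0$, the horizontal derivative in the direction $e \in T_xM$ is
\[
\nabla_eu(x,v) = \frac{d}{ds}u(x(s),v(s))\Big|_{s=0},
\]
where $x(s)$ is a curve with initial velocity $e$ and $v(s)$ is the parallel transport of $v$. On tensor fields this is the covariant derivative. Given an orthonormal basis $(e_i)$ of $T_xM$, we write $v_i = \br{v,e_i}$, $\nabla_i = \nabla_{e_i}$ and $\abs{\nabla u}^2 = \sum_i \abs{\nabla_iu}^2$. The geodesic vector field is $X = \sum_i v_i\nabla_i$, and $Xh = \sigma\nabla h$ for a symmetric tensor field $h$.

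Our convention for the curvature tensor is $R(Y,Z) = [\nabla_Y,\nabla_Z] - \nabla_{[Y,Z]}$, so that $K \leq 0$ means $\br{R(Y,Z)Z,Y} \leq 0$. If $w$ is smooth and polynomial in $v$, the Ricci identity for tensor fields reads
\begin{equation}\label{eq:ricci}
R_{ij}w := (\nabla^2_{ij} - \nabla^2_{ji})w = -\br{R(e_i,e_j)v,\partial_vw}.
\end{equation}
Here $\nabla^2$ is the second covariant derivative and $\partial_vw = \sum_i (\partial_{v_i}w)e_i$.

\subsection{Hermite polynomials}

Equip $T_xM$ with the Gaussian measure $d\mu_x = (2\pi)^{-n/2}e^{-\abs{v}^2/2}\,dv$. Let $H_k(x)$ be the space of polynomials of degree at most $k$ that are orthogonal in $L^2(\mu_x)$ to all polynomials of lower degree, and put $H_{-1}(x) = 0$. The operators
\[
a_i = \partial_{v_i}, \qquad a_i^* = v_i - \partial_{v_i}
\]
are adjoint to each other on polynomials, and they satisfy
\begin{equation}\label{eq:ccr}
a_ia_j^* = a_j^*a_i + \delta_{ij}, \qquad a_i^*a_j^* = a_j^*a_i^*.
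\end{equation}
The Hermite polynomials $(a_1^*)^{k_1}\cdots(a_n^*)^{k_n}1$ with $k_1+\dots+k_n = k$ form an orthogonal basis of $H_k(x)$, and $L^2(\mu_x) = \bigoplus_{k \geq 0}H_k(x)$ (see \cite[Section 1.3]{Bog98}). Thus $a_i^*$ raises the index $k$ by one, $a_i$ lowers it by one, and
\begin{equation}\label{eq:number}
\sum_i a_i^*a_i = k \quad\text{on } H_k(x).
\end{equation}
We write $F_k$ for the orthogonal projection of $F$ to $H_k(x)$. If $F$ has polynomial growth, then pairing with elements of $H_{k+1}(x)$ and using $v_i = a_i + a_i^*$ gives
\begin{equation}\label{eq:threeterm}
(v_iF)_{k+1} = a_i^*F_k + a_iF_{k+2}.
\end{equation}

The spaces $H_k(x)$ form a vector bundle $H_k$ of finite rank over $M$. Parallel transport is a linear isometry between tangent spaces, so it preserves the Gaussian measures and the spaces $H_k(x)$. Therefore $\nabla$ is a metric connection on $H_k$, and the bundle maps $e_i \otimes w \mapsto a_iw$ and $e_i \otimes w \mapsto a_i^*w$ are parallel.

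\section{Growth estimates}\label{sec:estimates}

In this section, (a) refers to the hypotheses of Theorem \ref{thm1} and (b) to those of Theorem \ref{thm2}. Constants do not depend on $x$, $v$ or $t$. We start with Jacobi fields, for which a prime denotes the covariant derivative in $t$.

\begin{lemma}\label{lem:jacobi}
Let $(x,v)$ be escaping, write $\rho = \rho(x)$, and let $J$ be a Jacobi field along $\gamma_{x,v}$ with $\abs{J(0)} \leq 1$ and $\abs{J'(0)} \leq 1/\rho$. Then for $t \geq 0$
\begin{enumerate}
\item[(a)] $\abs{J(t)} + \abs{J'(t)} \leq Ce^{\sqrt{K_0}\,t}$,
\item[(b)] $\abs{J(t)} \leq C(\rho+t)/\rho$ and $\abs{J'(t)} \leq C/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Jacobi equation gives $\abs{J''} \leq \K\abs{J}$. In case (a), the function $N = \sqrt{K_0}\,\abs{J} + \abs{J'}$ therefore satisfies $N(t) \leq N(0) + \sqrt{K_0}\int_0^t N$, and Gronwall's inequality applies.

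In case (b), put $N(t) = 1/\rho + \int_0^t\abs{J''}$. Then $\abs{J'} \leq N$ and $\abs{J} \leq 1 + tN \leq (\rho+t)N$. By \eqref{eq:escape},
\[
N' = \abs{J''} \leq C(\rho+t)^{1-\kappa}N \leq C(1+t)^{1-\kappa}N.
\]
Since $\kappa > 2$, it follows that $N \leq CN(0) = C/\rho$.
\end{proof}

In polar coordinates centred at $o$, the volume density at radius $t$ is at most $\prod_{i=1}^{n-1}\abs{J_i(t)}$, where the $J_i$ are Jacobi fields with $J_i(0) = 0$ and $\abs{J_i'(0)} = 1$. By Lemma \ref{lem:jacobi} it is at most $Ce^{(n-1)\sqrt{K_0}\,t}$ in case (a) and $C(1+t)^{n-1}$ in case (b). Consequently
\begin{equation}\label{eq:L2}
\text{(a)}\ \ e^{-\alpha r} \in L^2(M) \ \text{ for } \alpha > \tfrac{n-1}{2}\sqrt{K_0},
\qquad\quad
\text{(b)}\ \ \rho^{-\eta} \in L^2(M).
\end{equation}

We can now estimate the function
\[
u(x,v) = -\int_0^\infty f(\phi_t(x,v))\,dt, \qquad (x,v) \in SM.
\]

\begin{lemma}\label{lem:u}
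In both cases $u \in C^1(SM)$ and $Xu = f$, and there is $b \in L^2(M)$ such that
\[
\abs{u(x,v)}/\rho(x) + \abs{\nabla u(x,v)} \leq b(x), \qquad (x,v) \in SM.
\]
Moreover, $\abs{u} \leq C_\alpha e^{-\alpha r}$ for every $\alpha \in (0,\eta)$ in case (a), and $\abs{u} \leq C\rho^{1-\eta}$ in case (b).
\end{lemma}

\begin{proof}
Let $(x,v)$ be escaping, and write $r = r(x)$ and $\rho = \rho(x)$. By \eqref{eq:escape}, the integrand is bounded in case (a) by $Ce^{-\alpha r-\beta t}$ whenever $\alpha,\beta > 0$ and $\alpha^2+\beta^2 = \eta^2$. In case (b) it is bounded by $C(\rho+t)^{-\eta}$, where $\eta > n/2 \geq 1$. This proves the last assertion for escaping vectors. Since every orbit enters $G$, the integral converges on all of $SM$, and
\begin{equation}\label{eq:flow}
u = u \circ \phi_T - \int_0^T f \circ \phi_t\,dt, \qquad T \in \mR.
\end{equation}
In particular $Xu = f$.

In case (a), the assumption on $\eta$ lets us fix $\alpha > \frac{n-1}{2}\sqrt{K_0}$ and $\beta > \sqrt{K_0}$ with $\alpha^2+\beta^2 = \eta^2$. Take a curve $(x(s),v(s))$ in $SM$ through $(x,v) \in G$ with $\abs{\dot x(0)} \leq 1$ and $\abs{D_sv(0)} \leq 1/\rho$. The Jacobi field $J(t) = \partial_s\gamma_{x(s),v(s)}(t)|_{s=0}$ has $J(0) = \dot x(0)$ and $J'(0) = D_sv(0)$. The chain rule, Lemma \ref{lem:jacobi} and \eqref{eq:escape} give
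\[
\Big|\partial_s f(\phi_t(x(s),v(s)))\big|_{s=0}\Big|
\leq \abs{\nabla f}\abs{J} + m\abs{f}\abs{J'}
\leq
\begin{cases}
Ce^{-\alpha r}e^{-(\beta-\sqrt{K_0})t} & \text{in case (a)},\\
C\rho^{-1}(\rho+t)^{-\eta} & \text{in case (b)},
\end{cases}
\]
where the tensor norms are evaluated at $\gamma_{x,v}(t)$. Thus the differential of $f \circ \phi_t$ is bounded, locally uniformly on $G$, by an integrable function of $t$. We may differentiate under the integral sign, so $u \in C^1(G)$. Choosing $T$ large in \eqref{eq:flow} shows that $u$ is $C^1$ near any point of $SM$.

Taking $v(s)$ parallel and integrating in $t$, we get $\abs{\nabla u} \leq Ce^{-\alpha r}$ in case (a) and $\abs{\nabla u} \leq C\rho^{-\eta}$ in case (b). These bounds hold on $G$, and by continuity at all escaping vectors.

Finally, $I_mf = 0$ means that $u(x,-v) = (-1)^{m-1}u(x,v)$. Hence $\abs{u}$ and $\abs{\nabla u}$ are even in $v$, and all the bounds hold on the whole of $SM$. By \eqref{eq:L2} we can take $b = Ce^{-\alpha r}$ in case (a) and $b = C\rho^{-\eta}$ in case (b).
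\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

From now on $(\,\cdot\,,\,\cdot\,)$ and $\norm{\,\cdot\,}$ are the inner product and norm of $L^2(TM,d\mu_x\,dV_g)$. For a $C^1$ section $w$ of $H_k$ we have $Xw = X_+w + X_-w$, where
\[
X_+w = \sum_i a_i^*\nabla_iw, \qquad X_-w = \sum_i a_i\nabla_iw
\]
are sections of $H_{k+1}$ and $H_{k-1}$. The Cauchy-Schwarz inequality, \eqref{eq:number} and \eqref{eq:ccr} give
\begin{equation}\label{eq:bounded}
\norm{X_-w}^2 \leq nk\norm{\nabla w}^2, \qquad \norm{X_+w}^2 \leq n(k+1)\norm{\nabla w}^2.
\end{equation}
The next lemma is the Bochner inequality on which the proof rests.

\begin{lemma}\label{lem:bochner}
If $w$ is a $C^1$ section of $H_k$ with $\norm{\nabla w} + \norm{w/\rho} < \infty$, then
\[
\norm{\nabla w}^2 + \norm{X_-w}^2 \leq \norm{X_+w}^2.
\]
\end{lemma}

\begin{proof}
Suppose first that $w$ is smooth and has compact support in $M$. We have $X_-X_+w = \sum a_ia_j^*\nabla^2_{ij}w$ and $X_+X_-w = \sum a_j^*a_i\nabla^2_{ji}w$, so \eqref{eq:ccr} yields
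\[
(X_-X_+ - X_+X_-)w = \sum_i\nabla^2_{ii}w + \sum_{i,j}a_j^*a_iR_{ij}w.
\]
In the last sum we may replace $a_i = v_i - a_i^*$ by $v_i$, because $a_j^*a_i^*$ is symmetric in $i,j$ and $R_{ij}$ is antisymmetric. By \eqref{eq:ricci}, the $L^2(\mu_x)$ inner product of this sum with $w$ is then
\[
\sum_{i,j}\int_{T_xM}(v_iR_{ij}w)(a_jw)\,d\mu_x = \int_{T_xM}\br{R(\partial_vw,v)v,\partial_vw}\,d\mu_x.
\]
By the divergence theorem on $M$, the formal adjoint of $X_+$ is $-X_-$. Pairing the commutator with $-w$ therefore gives
\begin{equation}\label{eq:bochner}
\norm{X_+w}^2 - \norm{X_-w}^2 = \norm{\nabla w}^2 - \int_M\int_{T_xM}\br{R(\partial_vw,v)v,\partial_vw}\,d\mu_x\,dV_g.
\end{equation}
Since $K \leq 0$, the inequality follows.

For general $w$, choose $\chi \in C_c^\infty(\mR)$ equal to $1$ on $[-1,1]$, and put $\chi_j = \chi(r/j)$ for $j \geq 1$. Then $\abs{\nabla\chi_j} \leq C/\rho$ uniformly in $j$, so $\norm{\nabla(\chi_jw) - \nabla w} \to 0$ by dominated convergence. After mollifying $\chi_jw$ we obtain smooth compactly supported sections $w^{(j)}$ of $H_k$ with $\norm{\nabla w^{(j)} - \nabla w} \to 0$. By \eqref{eq:bounded} the inequality passes to the limit.
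\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Assume first that $m \geq 1$. Extend the function of Lemma \ref{lem:u} to $TM \setminus 0$ by
\[
u(x,v) = \abs{v}^{m-1}u(x,v/\abs{v}).
\]
Parallel transport preserves $\abs{v}$, so $\nabla u$ is also homogeneous of degree $m-1$. Hence $Xu = f$ on $TM \setminus 0$, and $\norm{\nabla u} + \norm{u/\rho} < \infty$ by Lemma \ref{lem:u}.

Consider the Hermite components $u_k$. In a local orthonormal frame, $u$ and its first derivatives in $x$ are continuous and $O(\abs{v}^{m-1})$, locally uniformly in $x$. Thus $u_k$ is a $C^1$ section of $H_k$. Differentiating in a frame that is parallel along a curve shows that $\nabla_iu_k = (\nabla_iu)_k$. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\norm{u_k/\rho} < \infty, \qquad \sum_{k=0}^\infty\norm{\nabla u_k}^2 \leq \norm{\nabla u}^2 < \infty.
\end{equation}

Let $k \geq m$. Since $f$ is a polynomial of degree $m$ in $v$, we have $f_{k+1} = 0$. By \eqref{eq:threeterm}, the equation $\sum_i v_i\nabla_iu = f$ implies $X_+u_k + X_-u_{k+2} = 0$. Lemma \ref{lem:bochner} now reads
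\[
\norm{\nabla u_k}^2 + \norm{X_-u_k}^2 \leq \norm{X_-u_{k+2}}^2, \qquad k \geq m.
\]
Iterating this and using \eqref{eq:bounded}, we find that
\[
\norm{\nabla u_k}^2 \leq \norm{X_-u_l}^2 \leq nl\,\norm{\nabla u_l}^2, \qquad l = k+2,\ k+4,\ \dots
\]
Divide by $l$ and sum over these values of $l$. The sum on the right is finite by \eqref{eq:bessel}, whereas $\sum 1/l$ diverges. Therefore $\nabla u_k = 0$, and the norm of $u_k(x,\,\cdot\,)$ in $L^2(\mu_x)$ does not depend on $x$. This norm is at most $C\sup_{S_xM}\abs{u}$, which tends to zero as $r(x) \to \infty$ by Lemma \ref{lem:u}. So $u_k = 0$ for all $k \geq m$.

It follows that $u = u_0 + \dots + u_{m-1}$ is a polynomial in $v$ with $C^1$ coefficients. It is positively homogeneous of degree $m-1$, so it is a symmetric $(m-1)$-tensor field $h$, and $\sigma\nabla h = Xu = f$. Equivalence of norms in finite dimensions gives $\abs{h(x)} \leq C\sup_{S_xM}\abs{u}$. The decay of $h$ claimed in the theorems is thus the last assertion of Lemma \ref{lem:u}.

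If $m = 0$, we apply what has been proved to the $2$-tensor field $fg$. It has the same decay as $f$, and $I_2(fg) = I_0f = 0$. We obtain a one-form $h$, that is, a section of $H_1$, with $\norm{\nabla h} + \norm{h/\rho} < \infty$ and $Xh = f\abs{v}^2$. The components of this equation in $H_0$ and $H_2$ are
\[
X_-h = nf, \qquad X_+h = (\abs{v}^2-n)f.
\]
In particular $\norm{f} < \infty$. Since $\int(\abs{v}^2-n)^2\,d\mu_x = 2n$, Lemma \ref{lem:bochner} gives
\[
\norm{\nabla h}^2 \leq (2n-n^2)\norm{f}^2 \leq 0.
\]
Hence $\nabla h = 0$, and so $f = 0$.
\end{proof}

\end{document}
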